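\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{subsection}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Degree bounds for minimal exponents]{Sharp degree bounds for minimal exponents of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
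We determine how small the minimal exponent of a complete intersection can be, given the weighted degrees of its equations and the dimension of its singular locus, in the range where these data force Du Bois singularities. No homogeneity, transversality or non-degeneracy is assumed. This yields the optimal degree conditions for $k$-Du Bois and $k$-rational singularities. The same method shows that the minimal exponent of an isolated critical point of any polynomial is at least the Adolphson--Sperber exponent of its Newton polytope.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{intro}
Let $Z \subseteq \AA^n_\CC$ be a scheme of codimension $r$ defined by polynomials $f_1, \ldots, f_r$ of degrees $d_1 \leq \ldots \leq d_r$, and let $s$ be the dimension of its singular locus. This article is about the minimal exponent $\me_P(Z)$ at a singular point $P$. This invariant refines the log canonical threshold. It is due to Saito for $r = 1$, and to Chen, Dirks, Musta\c{t}\u{a} and Olano~\cite{CDMO} in general. We show that
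\begin{equation} \label{firstbound}
 \me_P(Z) \geq r + \frac{n - s - d_1 - \ldots - d_r}{d_r}
\end{equation}
whenever the numerator is non-negative. The bound is attained for all $n$, $s$ and $d_r \geq \ldots \geq d_1 \geq 2$ in this range.

Recall that $Z$ is $k$-Du Bois at $P$ if and only if $\me_P(Z) \geq r + k$, and $k$-rational at $P$ if and only if $\me_P(Z) > r + k$; see~\cite{CDMrational,CDMO,MPlci}. Hence $Z$ is $k$-Du Bois as soon as
\[ d_1 + \ldots + d_r + k d_r \leq n - s, \]
and it is $k$-rational if this inequality is strict. By passing to affine charts, the same holds for complete intersections in $\PP^n$.

\subsection{} \label{context}
For hypersurfaces \eqref{firstbound} reads $\me \geq (n-s)/d$, and this is known. It goes back to de Fernex, Ein and Musta\c{t}\u{a}~\cite{dFEM} for the log canonical threshold, and to Musta\c{t}\u{a} and Popa~\cite[Thm.\,E]{MPV} for the minimal exponent. Park~\cite[Thm.\,7.1]{Park} gave a version for projective hypersurfaces in which only the worst singularities contribute to $s$. Related statements follow from the vanishing theorems for Hodge ideals on projective spaces~\cite{MPHodge} and on smooth toric varieties~\cite{Dutta}.

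For $r \geq 2$ the right-hand side of \eqref{firstbound} first appeared as the minimal exponent of special examples. Chen, Dirks and Musta\c{t}\u{a}~\cite{CDMcones} treated cones over transversal intersections of smooth hypersurfaces. Chen, Dirks and Olano~\cite{CDO} found the integer part of the minimal exponent for weighted homogeneous isolated Du Bois singularities. Most recently Lee~\cite{Lee} gave formulas for semi-quasihomogeneous and for Khovanskii non-degenerate complete intersections, under transversality assumptions. In all these cases the singularity is governed by the initial forms of the equations.

This leaves open whether an arbitrary singularity, for which the initial forms may carry no information, can be worse than the cone with the same degrees. We do not know of a place where the answer was formulated as a conjecture, and we are not aware of an earlier proof of \eqref{firstbound} for $r \geq 2$, or of its weighted version below for $r = 1$.

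The fraction in \eqref{firstbound} is familiar from arithmetic. For $s = 0$ its ceiling is the exponent in the Ax--Katz theorem on the divisibility of the number of points over a finite field~\cite{Katz}. This exponent also bounds the Hodge type of the cohomology of varieties of low degree~\cite{ENS}. Our bound is a local and fractional counterpart of these results.

\subsection{} \label{sect:main}
We allow the variables $x = x_1, \ldots, x_n$ to carry weights, and we replace the singular locus by the smaller closed set
\[ Z_P = \{ \, Q \in Z \, | \, \me_Q(Z) \leq \me_P(Z) \, \}. \]
All hypotheses on $Z$ are local, so $Z_P$ is only considered near $P$.

\begin{theorem} \label{maintheorem}
Give $x_1, \ldots, x_n$ integer weights $0 \leq w_1 \leq \ldots \leq w_n$. Let $0 < d_1 \leq \ldots \leq d_r$ be integers, and for $k = 1, \ldots, r$ let $f_k \in \CC[x]$ have weighted degree at most $d_k$. Let $P$ be a singular point of $Z = V(f_1, \ldots, f_r)$ at which $Z$ has codimension $r$. Write
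\[ s = \dim_P Z_P, \qquad W = w_1 + \ldots + w_{n-s}, \qquad D = d_1 + \ldots + d_r. \]
If $W \geq D$ then
\[ \me_P(Z) \geq r + \frac{W - D}{d_r}. \]
\end{theorem}

\noindent Sharpness is checked in Section~\ref{sharp}. If $W < D$ then $Z$ need not be Du Bois, and we do not determine the optimal bound in that range. Taking all weights equal to $1$ gives \eqref{firstbound}, and also the following purity statement.

\begin{corollary} \label{purity}
Let $Z$ be as in Section~\ref{intro} and let $k \geq 0$. Every irreducible component of the locus where $Z$ is not $k$-rational has dimension at least $n - D - kd_r$. Every irreducible component of the locus where $Z$ is not $k$-Du Bois has dimension greater than $n - D - kd_r$.
\end{corollary}

\subsection{} \label{sect:aux}
The proof uses neither a compactification nor a resolution of $Z$. In Section~\ref{sect:red} we derive Theorem~\ref{maintheorem} from the next statement by summing a geometric series. The statement itself is proved in Section~\ref{sect:measure}.

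\begin{theorem} \label{measure}
Let an algebraic torus $T$ act diagonally on $\AA^M$, with determinant character $\det$. Let $X^\circ \subseteq X \subseteq \AA^M$ be $T$-stable Zariski open subsets, and let $g$ be a non-constant polynomial with $g(tz) = \chi(t) g(z)$ for a character $\chi$ of $T$. Assume that $\alpha = \min_{Q \in X^\circ} \me_Q(g)$ is finite. Then there are
\begin{itemize}
 \item a $T$-stable irreducible closed subvariety $\Sigma \subseteq X$ which meets $X^\circ$, such that $\me_Q(g) = \alpha$ for all $Q \in \Sigma \cap X^\circ$,
 \item a positive Borel measure $\nu$ on $\Sigma(\CC)$ which vanishes on proper subvarieties,
\end{itemize}
with the following properties:
\begin{itemize}
 \item[(i)] compact subsets of $\Sigma \cap X^\circ$ have finite measure,
 \item[(ii)] $\nu(tA) = |\det(t)|^2 \, |\chi(t)|^{-2\alpha} \, \nu(A)$ for all $t \in T$ and all Borel sets $A$,
 \item[(iii)] every rational function on $\Sigma$ which is square integrable on all compact subsets of $\Sigma$ is regular on $\Sigma$.
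\end{itemize}
\end{theorem}

\noindent The point is that (iii) holds on all of $\Sigma$, although nothing is assumed about the singularities of $g$ outside $X^\circ$. The variety $\Sigma$ is constructed in the same way as the centers of minimal exponent of Schnell and Yang~\cite{SY}, which generalize minimal log canonical centers. The use of a Hodge bundle on such a center is in the spirit of Kawamata's subadjunction theorem~\cite{Kawamata}.

\subsection{} \label{introAS}
Theorem~\ref{measure} also gives bounds which see the entire Newton polytope $\Delta(f) = \conv \supp f$. Let
\[ \omega(f) = \min \{ \, c \geq 0 \, | \, c \Delta(f) \cap \ZZ_{>0}^n \neq \emptyset \, \}. \]
Adolphson and Sperber~\cite{AS} proved that if $f \in \FF_q[x]$ involves all the variables, then its exponential sums over $\FF_q^n$ are divisible by $q^{\omega(f)}$. In Section~\ref{sect:AS} we show for $f \in \CC[x]$ that
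\[ \me_P(f - f(P)) \geq \omega(f) \]
at every isolated critical point $P$. Newton polyhedra are known to bound the minimal exponent from above~\cite[Prop.\,2.1]{CDMcones}, with equality for non-degenerate isolated singularities. The present lower bound needs no non-degeneracy. We also prove a version for systems of equations.

\section{Minimal exponents and generic slices} \label{sect:background}

\subsection{} \label{facts}
Let $U$ be a smooth complex variety. For a non-constant $g \in \cO(U)$ and a zero $Q$ of $g$, the minimal exponent $\me_Q(g)$ is minus the largest root of $b_{g,Q}(s)/(s+1)$, where $b_{g,Q}$ is the local Bernstein--Sato polynomial. It is $+\infty$ if there is no root, and we also put $\me_Q(g) = +\infty$ if $g(Q) \neq 0$.

Now let $Z = V(f_1, \ldots, f_r) \subseteq U$ have pure codimension $r$. We need the following properties of $\me_Q(Z)$, the first of which can serve as its definition.
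\begin{itemize}
 \item[(a)] Put $g = y_1 f_1 + \ldots + y_r f_r$ on $U \times \AA^r$. Then for all $Q \in Z$ one has
 \[ \me_Q(Z) = \min_{y \in \CC^r \setminus \{0\}} \me_{(Q,y)}(g). \]
 See~\cite[Thm.\,1.1]{CDMO}, and~\cite[\S2.3]{Lee} for this pointwise form. For $r = 1$ one recovers $\me_Q(f_1)$. Note that $g$ has no critical points above $U \setminus Z$.
 \item[(b)] The function $Q \mapsto \me_Q(Z)$ takes finitely many values in $\QQ_{>0} \cup \{+\infty\}$. It is finite exactly at the singular points, the sets $\{ \me_Q(Z) \leq c \}$ are closed, and it is unchanged by smooth pull-back~\cite[\S4]{CDMO}.
 \item[(c)] If $U \to S$ is a smooth morphism to a variety, then for general $c \in S$ the fiber $Z_c \subseteq U_c$ satisfies $\me_Q(Z_c) = \me_Q(Z)$ for all $Q \in Z_c$; see~\cite[Thm.\,1.2]{CDMO}.
\end{itemize}

\subsection{}
Call a singular point $P \in Z$ \emph{extremal} if it has an open neighborhood $U$ in which $Z$ has pure codimension $r$ and $\me_Q(Z) > \me_P(Z)$ for all $Q \neq P$. Isolated singular points are extremal.

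\begin{lemma} \label{slicing}
Let $P$ be a singular point of $Z = V(f_1, \ldots, f_r) \subseteq \AA^n$ at which $Z$ has codimension $r$, and let $s = \dim_P Z_P$. Then one can substitute constants for $s$ of the variables in such a way that the resulting scheme $Z' \subseteq \AA^{n-s}$ has an extremal point $P'$ with $\me_{P'}(Z') = \me_P(Z)$.
\end{lemma}

\begin{proof}
Write $\alpha = \me_P(Z)$. By (b) there is an open neighborhood $U$ of $P$ in which $Z$ has pure codimension $r$ and minimal exponent at least $\alpha$. Inside $U$ the set $Z_P$ is then the locus where the minimal exponent equals $\alpha$. Let $C$ be an $s$-dimensional component of this locus, and choose $s$ coordinate functions which are algebraically independent on $C$. They define a smooth morphism $\pi : U \to \AA^s$ whose restriction to $C$ is dominant and generically finite.

Let $P'$ be a general point of $C$. Then $c = \pi(P')$ is general, and $P'$ is an isolated point of $Z_P \cap \pi^{-1}(c)$. By (c) it is an extremal point of the fiber of $Z$ above $c$, with minimal exponent $\alpha$.
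\end{proof}

\section{Reduction to the construction of a measure} \label{sect:red}

\subsection{} \label{setup}
Throughout this section we take Theorem~\ref{measure} for granted. Let $P$ be an extremal point of $Z = V(f_1, \ldots, f_r) \subseteq \AA^n$, with neighborhood $U$ as in the definition, and write $\alpha = \me_P(Z)$. With a view to Section~\ref{sect:AS}, we homogenize the equations with respect to several weightings at once.

Choose $\lambda_1, \ldots, \lambda_m \in \ZZ^n$ and integers $d_{k\rho}$ such that $\lambda_\rho \cdot v \leq d_{k\rho}$ for all $v \in \supp f_k$. Define vectors in $\ZZ^m$ by
\[ w_i = (\lambda_{\rho i})_\rho, \qquad d_k = (d_{k\rho})_\rho, \qquad W = \sum_{i=1}^n w_i, \qquad D = \sum_{k=1}^r d_k. \]
We write $\one$ for the all-one vector of any length. Introduce variables $u = u_1, \ldots, u_m$ and $y = y_1, \ldots, y_r$, and put
\[ x_i' = u^{-w_i} x_i, \qquad y_k' = u^{d_k} y_k, \qquad g = \sum_{k=1}^r y_k' f_k(x'). \]
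By the choice of the $d_{k\rho}$ the function $g$ is a polynomial in $u, x, y$. The torus $T = (\CC^\ast)^m \times \CC^\ast$ acts by
\[ (t, \tau) : \quad u_\rho \mapsto t_\rho u_\rho, \qquad x_i \mapsto t^{w_i} x_i, \qquad y_k \mapsto \tau t^{-d_k} y_k. \]
This action fixes $x'$ and multiplies $y'$ and $g$ by $\tau$. Its determinant is $t^{\one + W - D} \tau^r$.

Let $Y$ be either $\AA^r$ or $\AA^r \setminus \{0\}$, and consider
\[ X = \AA^m \times \AA^n \times Y, \qquad X^\circ = \{ \, u_1 \cdots u_m \neq 0, \ x' \in U, \ y' \neq 0 \, \}. \]
On $X^\circ$ we can use $u, x', y'$ as coordinates. By Section~\ref{facts}(a,b) the smallest minimal exponent of $g$ on $X^\circ$ equals $\alpha$, and it is only attained where $x' = P$. Let $\Sigma$ and $\nu$ be given by Theorem~\ref{measure}, and view $\nu$ as a measure on $X$. Then $x' = P$ on $\Sigma \cap X^\circ$. Being $T$-stable, $\Sigma$ contains a point
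\begin{equation} \label{basepoint}
 (u,x,y) = (\one, P, \eta), \qquad \eta \neq 0.
\end{equation}

\subsection{}
For $a \in \ZZ^m$ and $\ell \in \ZZ$ let $K_{a,\ell}$ be the compact subset of $X^\circ$ given by
\[ x' = P, \qquad 2^{-a_\rho - 1} \leq |u_\rho| \leq 2^{-a_\rho} \text{ for all } \rho, \qquad 2^{-\ell - 1} \leq \max_k |y_k'| \leq 2^{-\ell}. \]
These sets cover $\Sigma \cap X^\circ$, whose complement in $\Sigma$ has measure zero. Moreover $K_{a,\ell}$ is the translate of $K_{0,0}$ by $(2^{-a_1}, \ldots, 2^{-a_m}, 2^{-\ell}) \in T$. So properties (i) and (ii) give
\begin{equation} \label{dyadic}
 \nu(K_{a,\ell}) = 4^{- a \cdot (\one + W - D) - \ell (r - \alpha)} \, \nu(K_{0,0}), \qquad \nu(K_{0,0}) < \infty.
\end{equation}

\subsection{}
We can now prove Theorem~\ref{maintheorem}. Substituting constants for variables does not increase weighted degrees, because the weights are non-negative. The weights of any $n-s$ variables add up to at least $w_1 + \ldots + w_{n-s}$. By Lemma~\ref{slicing} we may therefore assume that $P$ is extremal and $s = 0$.

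We use Section~\ref{setup} with $m = 1$, with the given weights $w_i$ and degrees $d_k$, and with $Y = \AA^r \setminus \{0\}$. Suppose that $\alpha < r + (W-D)/d_r$. Then
\[ \varepsilon = \min_{1 \leq k \leq r} \left( W - D + (r - \alpha) d_k \right) \]
is positive. Indeed, if $\alpha \geq r$ then the minimum is attained at $k = r$, where it is positive by assumption. If $\alpha < r$ then all terms are positive because $W \geq D$.

Let $K \subseteq X$ be compact. On $K$ the function $|u|$ is bounded above, while $\max_k |y_k|$ is bounded above and away from zero. Hence there is a constant $C$ such that $K$ only meets those $K_{a,\ell}$ for which
\[ a \geq -C \qquad \text{and} \qquad a d_1 - C \leq \ell \leq a d_r + C. \]
For each $a$ this leaves $O(|a| + 1)$ values of $\ell$, and they all satisfy
\[ a(W - D) + \ell (r - \alpha) \geq \varepsilon a - O(1). \]
Since $|u|^{-2} \leq 4^{a+1}$ on $K_{a,\ell}$, formula \eqref{dyadic} yields
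\[ \int_K |u|^{-2} \, d\nu \ll \sum_{a \geq -C} (|a| + 1) \, 4^{-\varepsilon a} < \infty. \]
By property (iii) the function $1/u$ is regular on $\Sigma$, so $u$ has no zero on $\Sigma$.

On the other hand, let $k$ be the largest index for which the coordinate $\eta_k$ in \eqref{basepoint} is non-zero. Acting on that point by $(t, t^{d_k})$ gives the points
\[ \left( t, \ (t^{w_i} P_i)_i, \ (t^{d_k - d_j} \eta_j)_j \right) \in \Sigma, \qquad t \in \CC^\ast. \]
As $t \to 0$ these converge to a point with $u = 0$ and $y_k = \eta_k \neq 0$. This limit lies in $X$, hence in $\Sigma$. We have reached a contradiction, and Theorem~\ref{maintheorem} follows. \qed

\subsection{} \label{sharp}
To deduce Corollary~\ref{purity}, let $P$ be a general point of a component of dimension $s'$ of the locus $\{ \me_Q(Z) \leq r + k \}$. Then $s = \dim_P Z_P \leq s'$. If $s' < n - D - kd_r$ then Theorem~\ref{maintheorem} applies and gives $\me_P(Z) > r + k$, which is absurd. The locus $\{ \me_Q(Z) < r + k \}$ is handled in the same way.

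As for sharpness, assume that $W \geq D$, that $w_1 > 0$, and that $d_k/w_i$ is an integer greater than $1$ for all $k$ and all $i \leq n-s$. Take
\[ f_k = \sum_{i=1}^{n-s} c_{ki} \, x_i^{d_k/w_i} \]
with general coefficients. By Bertini's theorem each $V(f_1, \ldots, f_k) \subseteq \AA^{n-s}$ is a complete intersection with an isolated singularity at the origin. So the singular locus of $Z \subseteq \AA^n$ has dimension $s$. By~\cite[Thm.\,1.1]{Lee}, or~\cite[Thm.\,1.1]{CDMcones} in the unweighted case, we have
\[ \me_0(Z) = \min_{1 \leq k \leq r} \left( k + \frac{W - d_1 - \ldots - d_k}{d_k} \right). \]
The term with $k = r$ is the bound from Theorem~\ref{maintheorem}, which is therefore attained.

\section{A measure on the center of minimal exponent} \label{sect:measure}

\subsection{} \label{hodgefacts}
It remains to prove Theorem~\ref{measure}. We first state the three results from the theory of Hodge modules that we use. In this section $t$ is the coordinate on the target of $g$. Consider the direct image of $\cO_X$ under the graph embedding of $g$,
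\[ B = \bigoplus_{j \geq 0} \cO_X \, \partial_t^j \delta, \qquad F_p B = \bigoplus_{0 \leq j \leq p} \cO_X \, \partial_t^j \delta. \]
Here $t \delta = g \delta$, and $\xi \delta = - \xi(g) \partial_t \delta$ for vector fields $\xi$ on $X$. Let $V^\bullet B$ be the Kashiwara--Malgrange filtration. It is a decreasing filtration by $\cD_X$-submodules, indexed such that $\partial_t t - \gamma$ is nilpotent on $\Gr_V^\gamma B$, and it satisfies $\partial_t V^\gamma B \subseteq V^{\gamma - 1} B$.

\medskip

\noindent (H1) \emph{For $j \in \ZZ_{\geq 0}$ and rational $\gamma \in (0,1]$ one has $\me_Q(g) \geq j + \gamma$ if and only if $\partial_t^j \delta \in V^\gamma B$ near $Q$.}

\medskip

\noindent This is due to Saito~\cite{SaitoV}; see also~\cite{MPV}. Next, let $\Phi$ be either $\Gr_V^0 B$ or $\bigoplus_{0 < \gamma < 1} \Gr_V^\gamma B$, with the filtration induced by $F$. Let $N$ be the nilpotent endomorphism of $\Phi$ which acts as $\partial_t t - \gamma$ on $\Gr_V^\gamma B$, and let $L_\bullet \Phi$ be its monodromy filtration. This filtration is compatible with the decomposition according to $\gamma$, and $N L_k \subseteq L_{k-2}$.

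\medskip

\noindent (H2) \emph{Up to a shift of $F$, each $(\Gr_k^L \Phi, F)$ underlies a polarizable pure Hodge module. In particular it is a finite direct sum of filtered $\cD_X$-modules underlying polarizable pure Hodge modules with pairwise distinct strict supports.}

\medskip

\noindent See~\cite{SaitoMHP,SaitoMHM}. A summand $\cH$ with strict support $\Sigma$ has no non-zero sections supported on a proper subvariety of $\Sigma$. There are no non-zero morphisms between distinct summands, so each of them inherits the decomposition according to $\gamma$.

Over a smooth dense open subset $\Sigma' \subseteq \Sigma$, the module $\cH$ comes from a polarized variation of Hodge structure $\cV$. Under Kashiwara's equivalence, $\omega_{\Sigma'} \otimes \cV$ is the subsheaf of the right $\cD$-module $\omega_X \otimes \cH$ which is annihilated by the ideal of $\Sigma$. A vector field tangent to $\Sigma$ acts on it as minus the Lie derivative, taken with respect to the flat connection.

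Let $\cV^{\mathrm{top}}$ be the smallest non-zero step of the Hodge filtration of $\cV$. To a local section $\theta \otimes v$ of $\omega_{\Sigma'} \otimes \cV^{\mathrm{top}}$ we attach the measure
\[ \| \theta \otimes v \|^2 = \|v\|^2 \, |\theta \wedge \overline{\theta}|, \]
where $\|v\|$ is the Hodge norm. We extend such measures by zero to $\Sigma$.

\medskip

\noindent (H3) \emph{Let $p$ be minimal such that $F_p \cH \neq 0$ at the generic point of $\Sigma$. Then $\omega_X \otimes F_p \cH$ is a torsion-free $\cO_\Sigma$-module which equals $\omega_{\Sigma'} \otimes \cV^{\mathrm{top}}$ over $\Sigma'$. A rational section $\psi$ of this sheaf is regular on an open subset of $\Sigma$ if and only if $\|\psi\|^2$ is finite on the compact subsets of that open set.}

\medskip

\noindent Indeed, by Saito~\cite{SaitoKollar} this sheaf is the direct image, from a log resolution of $(\Sigma, \Sigma \setminus \Sigma')$, of the canonical bundle tensored with the extension of $\cV^{\mathrm{top}}$ inside the Deligne lattice with residues in $(-1,0]$. By the norm estimates of~\cite{CKS}, the sections of the latter bundle are exactly the locally square integrable ones. See also~\cite{SZ}.

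\subsection{} \label{construction}
We now construct $\Sigma$ and $\nu$. Write $\alpha = p + \gamma$ with $p \in \ZZ_{\geq 0}$ and $0 \leq \gamma < 1$. By (H1) we have
\begin{equation} \label{onXcirc}
 F_{p-1} B \subseteq V^1 B \qquad \text{and} \qquad \partial_t^p \delta \in V^\gamma B \qquad \text{on } X^\circ.
\end{equation}
If $\gamma = 0$ then $p \geq 1$, and the second statement follows by applying $\partial_t$ to the first. Let $\sigma$ be the class of $\partial_t^p \delta$ in $\Gr_V^\gamma B$, which is a section over $X^\circ$. Again by (H1), its germ at $Q \in X^\circ$ is non-zero if and only if $\me_Q(g) = \alpha$. In particular $\sigma \neq 0$.

Let $\Phi$ be the module from Section~\ref{hodgefacts} which has $\Gr_V^\gamma B$ as a summand. By \eqref{onXcirc} we have $F_{p-1} \Phi = 0$ on $X^\circ$. Let $k$ be minimal such that $\sigma$ is a section of $L_k \Phi$ over $X^\circ$. Then its image in $F_p \Gr_k^L \Phi$ is non-zero. Decompose $\Gr_k^L \Phi$ over all of $X$ as in (H2), and choose a summand $\cH$ in which this image has a non-zero component $\sigma_\cH$.

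We let $\Sigma$ be the strict support of $\cH$. It meets $X^\circ$, and the germ of $\sigma_\cH$ is non-zero at every point of $\Sigma \cap X^\circ$. Hence $\me_Q(g) = \alpha$ at all such points. Moreover $p$ is the index appearing in (H3). With $z_1, \ldots, z_M$ the coordinates of $\AA^M$, we define
\[ \psi = dz_1 \wedge \ldots \wedge dz_M \otimes \sigma_\cH, \qquad \nu = \| \psi \|^2, \]
where we shrink $\Sigma'$ so that it lies in $X^\circ$. Because $\psi$ is regular on $\Sigma \cap X^\circ$, property (i) follows from (H3).

\subsection{}
To prove (ii), let $\xi$ be the vector field which generates a one-parameter subgroup $\CC^\ast \to T$. Its divergence is an integer $j$, and $\xi(g) = e g$ for an integer $e$. These integers are the degrees of $\det$ and $\chi$ on the subgroup. In $B$ we compute
\[ \xi \, \partial_t^p \delta = - e \, g \, \partial_t^{p+1} \delta = - e \, \partial_t^{p+1} t \, \delta = - e \, (\partial_t t + p) \, \partial_t^p \delta. \]
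Thus $\xi \sigma = -e(\alpha + N) \sigma$. Since $N\sigma$ lies in $L_{k-2} \Phi$, we obtain
\begin{equation} \label{eigen}
 \xi \sigma_\cH = - e \alpha \, \sigma_\cH.
\end{equation}

By (H3) the annihilator of $\sigma_\cH$ in $\cO_{X^\circ}$ is the ideal of $\Sigma \cap X^\circ$. If $h$ belongs to this ideal then \eqref{eigen} gives
\[ \xi(h) \sigma_\cH = \xi (h \sigma_\cH) - h \, \xi \sigma_\cH = 0. \]
So the ideal is stable under all such $\xi$. Since $T$ is connected, $\Sigma \cap X^\circ$ and its closure $\Sigma$ are $T$-stable.

In the right $\cD$-module $\omega_X \otimes \cH$, equation \eqref{eigen} reads $\psi \cdot \xi = -(j - e\alpha) \psi$. In other words, the Lie derivative of the $\cV$-valued form $\psi$ along $\xi$ equals $(j - e\alpha)\psi$. Hence for small $\zeta \in \CC$ and locally on $\Sigma'$ we have
\[ \exp(\zeta \xi)^\ast \psi = \exp \big( (j - e\alpha) \zeta \big) \, \psi, \]
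where the fibers of $\cV$ are identified by parallel transport. On $\cV^{\mathrm{top}}$ the Hodge metric is the restriction of a flat Hermitian form, namely the one given by the polarization. Therefore
\begin{equation} \label{flow}
 \exp(\zeta \xi)^\ast \nu = | \exp \zeta |^{2(j - e\alpha)} \, \nu.
\end{equation}

For a given $Q \in \Sigma'$, the set of $\zeta \in \CC$ for which $\exp(\zeta\xi) Q \in \Sigma'$ is the complement of a discrete set, so it is connected. It follows that \eqref{flow} holds for every $\zeta$ as an identity of densities on $\Sigma' \cap \exp(-\zeta\xi) \Sigma'$, and hence as an identity of measures. As $T$ is generated by its one-parameter subgroups, this proves (ii).

\subsection{}
Finally, let $\varphi$ be a rational function as in (iii). By (H3) the rational section $\varphi \sigma_\cH$ is a section of $F_p \cH$ over all of $X$. It lies in the $\gamma$-component, because it does so generically. Over an affine open $X' \subseteq X$ meeting $\Sigma$, we can lift it first to a section of $F_p L_k \Gr_V^\gamma B$, and then to a section
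\[ h_0 \delta + h_1 \partial_t \delta + \ldots + h_p \partial_t^p \delta \in F_p B \cap V^\gamma B, \qquad h_0, \ldots, h_p \in \cO(X'). \]
By \eqref{onXcirc}, over $X' \cap X^\circ$ the class of this lift in $\Gr_V^\gamma B$ equals $h_p \sigma$. Projecting back to $\cH$ we find $\varphi \sigma_\cH = h_p \sigma_\cH$ at the generic point of $\Sigma$. Thus $\varphi$ is the restriction of $h_p$ to $\Sigma \cap X'$. This proves (iii), and with it Theorem~\ref{measure}. \qed

\section{Adolphson and Sperber's exponent} \label{sect:AS}

\subsection{}
The bound announced in Section~\ref{introAS} comes from a more precise statement. We use the convention $0^0 = 1$.

\begin{theorem} \label{lattice}
Let $f \in \CC[x]$ be non-zero, let $P$ be an extremal point of $V(f)$, for instance an isolated singular point, and write $\alpha = \me_P(f)$. Then there exists a $b \in \ZZ_{\geq 0}^n$ such that
\[ \one + b \in \alpha \, \Delta(f) \qquad \text{and} \qquad P^b \neq 0. \]
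\end{theorem}

\noindent For $P = 0$ this says that $(1/\alpha, \ldots, 1/\alpha)$ lies in $\Delta(f)$. So $\alpha$ is bounded above in terms of the point where the diagonal enters the Newton polytope, and below in terms of the point where it leaves.

\begin{proof}
Choose $\lambda_\rho \in \ZZ^n$ and $d = (d_\rho)_\rho \in \ZZ^m$ such that
\[ \Delta(f) = \{ \, v \in \RR^n \, | \, \lambda_\rho \cdot v \leq d_\rho \text{ for } \rho = 1, \ldots, m \, \}. \]
We use Section~\ref{setup} with $r = 1$, $D = d$ and $Y = \AA^1 \setminus \{0\}$, so that $X$ is affine. Define $e \in \ZZ^m$ by $e_\rho = \lfloor \alpha d_\rho \rfloor - W_\rho$.

Let $K \subseteq X$ be compact. There is a constant $C$ such that $K$ only meets those $K_{a,\ell}$ for which all $a_\rho \geq -C$ and $|\ell - a \cdot d| \leq C$. By \eqref{dyadic} we get
\[ \int_K |u^e|^2 \, d\nu \ll \sum_{a_1, \ldots, a_m \geq -C} 4^{- a \cdot (e + \one + W - \alpha d)}. \]
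The entries of $e + \one + W - \alpha d$ are $1 + \lfloor \alpha d_\rho \rfloor - \alpha d_\rho > 0$, so the series converges. By Theorem~\ref{measure}(iii) the function $u^e$ is the restriction to $\Sigma$ of some $h \in \CC[u,x,y^{\pm 1}]$.

Since $\Sigma$ is $T$-stable, we may discard all monomials of $h$ whose character differs from that of $u^e$. The remaining monomials are of the form $u^c x^b$ with
\[ c_\rho + \lambda_\rho \cdot b = e_\rho \qquad \text{for all } \rho. \]
Now $h$ takes the value $1$ at the point \eqref{basepoint}, so $P^b \neq 0$ for at least one of these monomials. Because $c_\rho \geq 0$ and $W_\rho = \lambda_\rho \cdot \one$, this $b$ satisfies $\lambda_\rho \cdot (\one + b) \leq \alpha d_\rho$ for all $\rho$.
\end{proof}

\subsection{}
If $P$ is an isolated critical point of $f$, then we apply the theorem to $f - f(P)$, whose Newton polytope lies in $\conv(\{0\} \cup \Delta(f))$. We find that $c\Delta(f)$ meets $\ZZ_{>0}^n$ for some $c \leq \alpha$. In other words $\alpha \geq \omega(f)$, as claimed in Section~\ref{introAS}.

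For arbitrary singular points we combine the theorem with Lemma~\ref{slicing}. Substituting constants for some of the variables replaces the Newton polytope by a subset of the corresponding coordinate projection, so we obtain:

\begin{corollary}
Let $P$ be a singular point of a hypersurface $Z = V(f) \subseteq \AA^n$ and let $s = \dim_P Z_P$. Then for some coordinate projection $\pi : \RR^n \to \RR^{n-s}$ the polytope $\me_P(f) \cdot \pi(\Delta(f))$ meets $\ZZ_{>0}^{n-s}$.
\end{corollary}

\subsection{}
We end with systems of equations. For non-zero $f_1, \ldots, f_r$ put $\Delta_k = \conv(\{0\} \cup \supp f_k)$ and
\[ \mu = \min \Big\{ \, \beta_1 + \ldots + \beta_r \, \Big| \, \beta \in \ZZ_{\geq 0}^r, \ \sum_{k=1}^r (1 + \beta_k) \Delta_k \text{ meets } \ZZ_{>0}^n \, \Big\}. \]
Assume that every variable occurs in some $f_k$, so that $\mu$ is finite. By~\cite{AS}, the number of solutions of any system over $\FF_q$ with these supports is divisible by $q^\mu$.

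\begin{theorem}
Let $P$ be an extremal point of $Z = V(f_1, \ldots, f_r)$, for instance an isolated complete intersection singularity of codimension $r$. If $\mu \geq 1$ then $Z$ is $(\mu - 1)$-Du Bois at $P$.
\end{theorem}

\begin{proof}
Choose the $\lambda_\rho \in \ZZ^n$ such that the Minkowski sum $\Delta_1 + \ldots + \Delta_r$ is an intersection of half-spaces with these outer normals. Let $d_{k\rho} \geq 0$ be the maximum of $\lambda_\rho$ on $\Delta_k$. The polytopes $\sum_k (1 + \beta_k) \Delta_k$ all have the same normal fan, so each of them is cut out by the inequalities
\[ \lambda_\rho \cdot v \leq \sum_k (1 + \beta_k) d_{k\rho}, \qquad \rho = 1, \ldots, m. \]

This time we use Section~\ref{setup} with $Y = \AA^r$. Let $\kappa$ be the smallest non-negative integer which exceeds $\alpha - r$. Choose $j$ such that $\eta_j \neq 0$ in \eqref{basepoint}, and consider the non-zero rational function
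\[ \varphi = u^{D - W} (y_j')^\kappa \]
on $\Sigma$. Since $d_{k\rho} \geq 0$, both $u$ and $y'$ are bounded on any compact $K \subseteq X$. So $K$ only meets those $K_{a,\ell}$ for which $a_1, \ldots, a_m, \ell \geq -C$, and \eqref{dyadic} gives
\[ \int_K |\varphi|^2 \, d\nu \ll \sum_{a_1, \ldots, a_m, \ell \geq -C} 4^{- a \cdot \one - \ell (\kappa + r - \alpha)} < \infty. \]

By Theorem~\ref{measure}(iii) the function $\varphi$ is the restriction of a polynomial. As in the proof of Theorem~\ref{lattice}, it follows that some monomial $u^c x^b y^\beta$ has the same character as $\varphi$. This means that $\beta_1 + \ldots + \beta_r = \kappa$ and
\[ c_\rho + \lambda_\rho \cdot (\one + b) = \sum_k (1 + \beta_k) d_{k\rho} \qquad \text{for all } \rho. \]
Hence $\one + b \in \sum_k (1 + \beta_k) \Delta_k$, so that $\kappa \geq \mu \geq 1$. By the minimality of $\kappa$ we conclude that $\alpha - r \geq \kappa - 1 \geq \mu - 1$.
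\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Adolphson and S.~Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley--Warning}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 545--556.

\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem{CDMrational} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024).

\bibitem{CDMcones} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024).

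\bibitem{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Restrictions of mixed Hodge modules using generalized $V$-filtrations}, preprint.

\bibitem{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem{Dutta} Y.~Dutta, \emph{Vanishing for Hodge ideals on toric varieties}, arXiv:1807.11911.

\bibitem{ENS} H.~Esnault, M.~Nori and V.~Srinivas, \emph{Hodge type of projective varieties of low degree}, Math. Ann. \textbf{293} (1992), 1--6.

\bibitem{Katz} N.~Katz, \emph{On a theorem of Ax}, Amer. J. Math. \textbf{93} (1971), 485--499.

\bibitem{Kawamata} Y.~Kawamata, \emph{Subadjunction of log canonical divisors II}, Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem{Lee} J.~Lee, \emph{The minimal exponents of semi-quasihomogeneous and Khovanskii non-degenerate complete intersections}, arXiv:2608.14892.

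\bibitem{MPHodge} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019).

\bibitem{MPV} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{MPlci} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem{Park} S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem{SaitoMHP} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem{SaitoMHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{SaitoKollar} M.~Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 509--517.

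\bibitem{SaitoV} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem{SZ} J.~Shentu and C.~Zhao, \emph{$L^2$-Dolbeault resolution of the lowest Hodge piece of a Hodge module}, preprint (2021).

\end{thebibliography}

\end{document}
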